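\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newdefinition{definition}[theorem]{Definition}
\newdefinition{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{An asymptotic formula for the height of a ternary cyclotomic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(pqr)$ be the height of the cyclotomic polynomial $\Phi_{pqr}$,
where $p$ is the least of three distinct odd primes. The Corrected
Beiter conjecture, now a theorem, says that $A(pqr)\le\frac23p$. We
give an asymptotic formula for the individual height. Its error is
$o(p)$ unless $qr$ is congruent modulo $p$ to a fraction with bounded
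numerator and denominator. Outside these few classes it yields
$A(pqr)\le(\frac{3-\sqrt6}{2}+o(1))(pqr)^{1/3}$, and also the best
bound in terms of $q$ and $r$ modulo $p$. For all triples with $p>19$
we prove $A(pqr)\le\frac23p-\sqrt{(p-9)/18}$. The constant $18$ is
optimal, but for infinitely many $p$ the saving exceeds
$\sqrt p\,(\log p)^{1/4-\varepsilon}$.
\end{abstract}

\end{frontmatter}

\section{Introduction}
Write $\Phi_n(x)=\sum_\nu c_\nu x^\nu$ for the minimal polynomial of
$e^{2\pi i/n}$ over $\mathbb Q$.
\begin{definition}
The height of $\Phi_n$ is $A(n)=\max_\nu|c_\nu|$.
\end{definition}
The height depends only on the set of odd primes dividing $n$, and it
is $1$ if there are at most two of them. The first case of interest
is thus the ternary one, $n=pqr$, with $p$ the least of three
distinct odd primes. Let $M(p)$ be the maximum of $A(pqr)$ over all
$q$ and $r$.

Bang \cite{Bang} found that $M(p)\le p-1$. Beiter \cite{Beiter}
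expected the bound $\frac{p+1}2$. Gallot and Moree \cite{GM} refuted
this for all $p\ge11$, showed that $M(p)\ge(\frac23-o(1))p$, and
conjectured the next statement. Its proof is due to Zhao and Zhang
\cite{ZZ}, with full details supplied by Juran, Moree, Riekert,
Schmitz and V\"ollmecke \cite{JMRSV}.
\begin{theorem}[Corrected Beiter conjecture]\label{cbc}
$M(p)\le\frac23p$.
\end{theorem}
Put $\Delta(p)=\frac23p-M(p)$. It is conjectured in \cite{JMRSV} that
$\Delta(p)\to\infty$. Cobeli, Gallot, Moree and Zaharescu \cite{CGMZ}
proved that $\Delta(p)<3p^{3/4}\log p$ always, and that
$\Delta(p)\ll\sqrt p$ infinitely often. For a given triple, let
$a\le b$ be the distances from $q^{-1}$ and $r^{-1}$ (modulo $p$) to
$p\mathbb Z$. Sharpening work of Bachman \cite{Bachman},
Bzd\c{e}ga \cite{Bz} obtained $A(pqr)\le\min\{2a+b,p-b\}$.

These upper bounds use at most the residues of $q$ and $r$ modulo
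$p$. Our main result, Theorem \ref{main}, evaluates the height of the
individual polynomial:
$$A(pqr)=\Theta+O(\sqrt{bL}).$$
Here $\Theta$ is an explicit function of a shortest vector in a
three-dimensional lattice. The number $L$ is $o(p)$ unless $qr$ is
congruent modulo $p$ to a fraction with bounded numerator and
denominator, and its average is $O(\sqrt p)$. We deduce that
\begin{align}
A(pqr)&\le\tfrac{3-\sqrt6}{2}(pqr)^{1/3}+O(L),\label{i1}\\
A(pqr)&\le\min\{2a,\ b,\ \max(a,p-2a)\}+O(L).\label{i2}
\end{align}
The constant in \eqref{i1} is $0.275\ldots$, where Theorem \ref{cbc}
gives $\frac23$. The main term of \eqref{i2} is reached in every pair
of classes modulo $p$, and in every pair the right side has the true
order of the largest height.

The formula says nothing when $L\gg p$, and we do not prove that the
constant in \eqref{i1} is approached by triples of primes. In
Section 3 a different argument covers all triples. It gives
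$\Delta(p)\ge\sqrt{(p-9)/18}$ for $p>19$, with the optimal constant.
We also show there that
$\Delta(p)>\sqrt p\,(\log p)^{1/4-\varepsilon}$ infinitely often.
Theorem \ref{cbc} is not used anywhere.

Our starting identity is a form of Kaplan's lemma \cite{Kaplan}, close
to those in \cite{Bachman,Bz,ZZ}. A geometric treatment of the free
primes appears in Duda \cite{Duda}, and relations like those of
Definition \ref{rel} occur in the study of $\Phi_n$ on the unit circle
\cite{Bz2}. Large heights with $qr\equiv\pm1\pmod p$ were first
constructed in \cite{GM}, and \cite{CGMZ} links them to the
distribution of modular inverses. The use of divisors of shifted
primes to locate such inverses follows \cite{FKSY}.

\section{Main theorem}
\begin{notation}
Let $p,q,r$ be distinct odd primes with $p$ the least. Let
$q^*,r^*\in(0,p)$ be the inverses of $q,r$ modulo $p$, and put
$$a=\min\{q^*,p-q^*\},\qquad b=\min\{r^*,p-r^*\}.$$
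We name $q$ and $r$ so that $a\le b$, and do not assume $q<r$. Put
$\rho=q^*r^*$ and $\theta=ph/q$, where $prh\equiv1\pmod q$. For real
$t$, let $\langle t\rangle\in[0,p)$ be its residue modulo $p$, let
$\|t\|$ be its distance to $\mathbb Z$, and let $t_+=\max\{t,0\}$.
The symbol $[P]$ is $1$ if $P$ is true and $0$ otherwise. Implied
constants in this section are absolute.
\end{notation}

\begin{definition}\label{rel}
Let $L$ be the maximum of $\min\{p/|k|,b/|l|\}$ over all integer pairs
$(k,l)\ne(0,0)$ with $k\equiv lqr\pmod p$. A \emph{relation} is a
triple $(i,j,u)\in\mathbb Z^2\times\mathbb R$ with
$$u\equiv(i-j)\theta-j\rho\pmod p.$$
Its \emph{size} is $\max\{|j|b/p,\ |i-j|,\ |u|\}$. Let $B_0(s)$ be the
length of the intersection of two arcs in $\mathbb R/\mathbb Z$ of
lengths $\|ia/p\|$ and $\|jb/p\|$ whose centres differ by $s$. Put
$B(s)=\int_{-1/2}^{1/2}B_0(s+uv)\,dv$ and
\begin{equation}\label{theta}
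\Theta(i,j,u)=p\max_{s,t\in\mathbb R}\left|\frac{B(s)}{ij}
+\frac{B(s-it)}{i(i-j)}+\frac{B(s-jt)}{j(j-i)}\right|.
\end{equation}
If $ij(i-j)=0$, put $\Theta(i,j,u)=0$.
\end{definition}
Clearly $L\le b$, and $L\ge\sqrt b$ by Minkowski's theorem. If
$L\ge K>1$, then $qr\equiv k/l$ with $0<|k|\le p/K$ and
$0<l\le p/(2K)$. Hence
\begin{equation}\label{rare}
L\ge K\ \text{ is possible for at most $(p/K)^2$ residues $qr$ modulo $p$.}
\end{equation}
Let $e_1\le e_2\le e_3=e_1+e_2$ be the numbers $|i|,|j|,|i-j|$. The
three weights in \eqref{theta} have sum zero, and the positive ones
have sum $1/(e_1e_2)$. So, for $e_1\neq0$,
\begin{equation}\label{osc}
\Theta\le\frac{p}{e_1e_2}(\max B-\min B)
\le\frac{p}{e_1e_2}\min\{\|ia/p\|,\|jb/p\|\}.
\end{equation}

\begin{definition}
For $0\le T<p$ and real $x,y$, put
$\chi(x,y)=[\langle x\rangle+\langle y\rangle\le T]$,
$$W(x,y)=\chi(x,y)-\chi(x-a,y+a)-\chi(x-b,y)+\chi(x-a-b,y+a),$$
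and
$$S=\sum_{m=0}^{p-1}W(x_m,y_m),\qquad
x_m=x_0+m\rho,\quad y_m=y_0+m\theta.$$
We write $z=T-x-y$. The \emph{reduced coordinates} of $(x,y)$ are the
representatives $Y\in[-a,p-a)$ and $Z\in[-b,p-b)$ of $y$ and $z$
modulo $p$, together with $X=T-Y-Z\equiv x$.
\end{definition}

\begin{lemma}\label{table}
The nonzero values of $W$ are as follows.
$$\begin{array}{c|c|c}
 & W=1\text{ for $X$ in} & W=-1\text{ for $X$ in}\\ \hline
Y,Z\ge0 & [0,a) & [b,a+b)\\
Y<0\le Z & [p,p+a) & [a,a+b)\\
Z<0\le Y & [p,p+a) & [b,a+b)\\
Y,Z<0 & [a+b,p+a) & [p+b,p+a+b)
\end{array}$$
\end{lemma}
\begin{proof}
We have $\chi=1$ exactly when
$\langle x\rangle+\langle y\rangle+\langle z\rangle=T$. With
$\epsilon=[Y<0]$ and $\zeta=[Z<0]$ this gives
$$W=\big[\lfloor\tfrac Xp\rfloor=\epsilon+\zeta\big]
-\big[\lfloor\tfrac{X-a}p\rfloor=\zeta\big]
-\big[\lfloor\tfrac{X-b}p\rfloor=\epsilon\big]
+\big[\lfloor\tfrac{X-a-b}p\rfloor=0\big].$$
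The four rows follow because $X<p+\epsilon a+\zeta b$.
\end{proof}
In the last row $T<X\le T+a+b$. So on a fundamental domain $W$ is a
signed sum of the indicators of at most eight convex polygons, each of
width at most $2b$ in $x$ and at most $p$ in $y$. By its definition,
$W$ has mean zero on every line where $y$ or $z$ is constant.

Let $M(p;\beta,\gamma)$ be the maximum of $A(pqr)$ over
$q\equiv\beta$, $r\equiv\gamma\pmod p$. The numbers $a,b,\rho,L$
depend only on $p,\beta,\gamma$.

\begin{lemma}\label{model}
(A) For $0\le\nu<pqr$ the coefficient $c_\nu$ of $\Phi_{pqr}$ equals
$\pm S$ for some $(x_0,y_0,T)$ with $x_0\in\mathbb Z$. These points
come within distance $O(1)$ of every point of
$(\mathbb R/p\mathbb Z)^2\times[0,p)$.

(B) Let $x_0\in\mathbb Z$, $0<T<p$, and let $y_0$ and $\theta$ be any
real numbers. If $Y_m\notin\{-a,0\}$ and $Z_m\notin\{-b,0\}$ for
$0\le m<p$, then $|S|\le M(p;\beta,\gamma)$.
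\end{lemma}
\begin{proof}
Write $\Phi_{pq}(\xi)=\sum d_k\xi^k$ and
$\Phi_{pq}(\xi^r)/(1-\xi^{pq})=\sum f_m\xi^m$. From
$\Phi_{pqr}(\xi)=\Phi_{pq}(\xi^r)/\Phi_{pq}(\xi)$ we get
$$c_\nu=\sum_{\nu-p<m\le\nu}(f_m-f_{m-q}).$$
For $\nu-pq<m\le\nu$ we have $f_m=d_k[kr\le\nu]$, where $0\le k<pq$
and $kr\equiv m\pmod{pq}$. Put $x=\langle m\rho\rangle$,
$y=\langle m\theta\rangle$ and $T=\nu/(qr)$. Then
$k=q\langle x+y\rangle$, and the description of $\Phi_{pq}$ in
\cite{Lam} reads $d_k=[x<q^*]-[y\ge p-q^*]$. Hence
$\langle x-q^*\rangle+\langle y+q^*\rangle=x+y+pd_k$, and so
$$f_m=d_k[\langle x+y\rangle\le T]=\chi(x,y)-\chi(x-q^*,y+q^*).$$
Passing from $m$ to $m-q$ changes $(x,y)$ into $(x-r^*,y)$. This
proves $c_\nu=S$ with $q^*,r^*$ in place of $a,b$. Changing the sign
of $a$ or of $b$ modulo $p$ only negates $W$ and translates it by an
integer vector. As $\nu$ runs through $pq$ consecutive integers,
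$(\nu\rho,\nu\theta)$ runs through $\mathbb Z\times\frac pq\mathbb Z$
modulo $p$, while $T$ varies by less than $1$. This proves (A).

In (B), Lemma \ref{table} shows that small changes of $y_0,\theta,T$
do not alter $S$. Choose a large prime $q\equiv\beta\pmod p$ and
$0<h<q$ with $ph/q$ near $\theta$ modulo $p$. Then choose a large
prime $r\equiv\gamma\pmod p$ with $prh\equiv1\pmod q$. By the proof of
(A), some $\nu$ gives $x_0$ exactly, $y_0$ to within $p/q$, and $T$ to
within $p/r$.
\end{proof}

We shall use Mahler's transference theorem \cite[Chapter VIII]{Cassels}
in this form: a lattice of rank two or three whose dual has no nonzero
vector shorter than $\mu$ has a fundamental cell of diameter
$O(1/\mu)$.

\begin{theorem}\label{main}
Let $(i,j,u)$ be a nonzero relation of least size, and let $\mu$ be
that size. Then $A(pqr)\ll b/\mu$ and
$$A(pqr)=\Theta(i,j,u)+O\big(\min\{b/\mu,\ \mu L\}\big).$$
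In particular $A(pqr)=\Theta(i,j,u)+O(\sqrt{bL})$.
\end{theorem}
\begin{proof}
Let $\mathcal L$ be the lattice in $(x,y,m)$-space generated by
$(p,0,0)$, $(0,p,0)$ and $(\rho,\theta,1)$. We measure lengths in the
coordinates $(x/b,y/p,m/p)$, so that $\det\mathcal L=1/b$. Let $F$
equal $W(x,y)$ when $(x,y)$ is in the fundamental domain and
$0\le m<p$, and $0$ elsewhere. Then $S$ is the sum of $F$ over a
translate of $\mathcal L$. Also $\int F=0$, and $F$ is a signed sum of
the indicators of at most eight convex polyhedra of bounded diameter.

The dual lattice consists of the forms
$$\ell(x,y,m)=\big((i-j)y-jx-um\big)/p$$
attached to the relations, and the size is a norm comparable with the
length. A relation with $i=j$ has $u\in\mathbb Z$ and
$j\equiv-uqr\pmod p$. Therefore
\begin{equation}\label{axis}
\text{every nonzero relation with $i=j$ has size at least $b/L\ge1$.}
\end{equation}
It follows that $\mu\ge1$, and $\mu\le b^{1/3}$ by Minkowski's
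theorem. Tile space with cells of $\mathcal L$ of diameter $O(1/\mu)$.
Only $O(b/\mu)$ of them meet the boundary of a polyhedron, so
$S=b\int F+O(b/\mu)$. Thus $A(pqr)\ll b/\mu$. From now on $(i,j,u)$ is
the least relation and $\ell$ is its form.

\bigskip
\textbf{Case 1.} $i=j$.

Here $\Theta=0$, and $b/\mu\le L\le\mu L$ by \eqref{axis}. So the bound
just proved is the assertion.

\bigskip
\textbf{Case 2.} $i\ne j$.

Let $(i',j',u')$ have the least size $\mu'$ among the relations
independent of $(i,j,u)$. The relation
$(i'-j')(i,j,u)-(i-j)(i',j',u')$ is nonzero, its first two entries are
equal, and its size is at most $2\mu\mu'$. By \eqref{axis},
\begin{equation}\label{second}
b/\mu'\le\min\{b/\mu,\ 2\mu L\}.
\end{equation}
The dual of $\mathcal L'=\mathcal L\cap\ker\ell$ is the dual of
$\mathcal L$ taken modulo $\mathbb R\ell$. Its nonzero vectors have
quotient norm at least $\mu'-\mu/2\ge\mu'/2$. So $\mathcal L'$ has a
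cell of diameter $O(1/\mu')$. As $\ell$ is primitive, the area of this
cell is $\asymp\mu/b$.

The translate of $\mathcal L$ lies on parallel planes
$\ell\equiv\text{const}\pmod 1$, and $O(\mu)$ of them meet the support
of $F$. On each we replace the sum of $F$ by its integral divided by
the area of the cell. The cells meeting the boundary of a plane
section of a polyhedron fill an area $O(1/\mu')$, so there are
$O(b/(\mu\mu'))$ of them in each plane. Hence
\begin{equation}\label{planes}
S=I+O(b/\mu'),\qquad
I=\int_0^p\overline W\Big(\frac{iy_0+jz_0+um}p\Big)\,dm,
\end{equation}
where $\overline W(s)$ is the mean of $W$ on the subset
$iy+jz\equiv ps$ of the torus.

If $ij=0$, then $\overline W=0$ and we are done. Otherwise put
$t=T/p$. In the variables $y/p$ and $z/p$, $\chi$ is the indicator of
the triangle with vertices $(0,0)$, $(t,0)$, $(0,t)$. Its mean $g(s)$
on $iy+jz\equiv ps$ is the periodization of the tent function with
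knots $0,it,jt$ and integral $t^2/2$. Thus
$$g''=\frac{\delta_0}{ij}+\frac{\delta_{it}}{i(i-j)}
+\frac{\delta_{jt}}{j(j-i)},$$
where $\delta_v$ is the unit mass at $v\in\mathbb R/\mathbb Z$.
Moreover
\begin{equation}\label{mean}
\begin{split}
\overline W(s)&=g(s)-g(s+\tfrac{ia}p)-g(s+\tfrac{jb}p)+g(s+\tfrac{ia+jb}p)\\
&=\pm(g''*B_0)(s+s_0),
\end{split}
\end{equation}
where the sign and $s_0$ do not depend on $s$ or $t$. So $|I|$ is the
quantity maximized in \eqref{theta}, factor $p$ included, at
$s=(iy_0+jz_0)/p+u/2+s_0$. Since $B$ is $1$-Lipschitz, moving
$(x_0,y_0,T)$ by $O(1)$ changes $I$ by $O(e_3/(e_1e_2))=O(1)$. Lemma
\ref{model}(A), \eqref{planes} and \eqref{second} now give the
theorem.
\end{proof}

\begin{corollary}
$A(pqr)\le\kappa\,(pqr)^{1/3}+O(L)$, where $\kappa=\frac{3-\sqrt6}2$.
\end{corollary}
\begin{proof}
We may assume $A(pqr)>\kappa p$. Then $\mu\ll1$ and
$A(pqr)=\Theta+O(L)$. From $pp^*+qq^*=pq+1$, where $p^*\in(0,q)$
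inverts $p$ modulo $q$, we get
$$\frac{qu}p\equiv-\frac{jr^*}p,\qquad
\frac{ru}p\equiv-\frac{iq^*}p+\frac{i-j}{pq}\pmod1.$$
If $u=0$, the first congruence gives $\Theta=0$. Let $u\ne0$. At the
cost of $O(1)$ in $\Theta$ we may take the two arcs to have lengths
$\|qu/p\|$ and $\|ru/p\|$. Up to sign, translation and an additive
constant, $|u|B$ is then the convolution $C$ of the indicators of three
arcs centred at $0$, of lengths $\|u\|$, $\|qu/p\|$, $\|ru/p\|$. Their
geometric mean $G$ is at most $|u|(pqr)^{1/3}/p$. The function $C$ is
even and nonincreasing on $[0,\frac12]$. By \eqref{osc} it is enough to
show that $\omega=C(0)-C(\frac12)\le\kappa G$.

Call the lengths $\sigma\le\tau\le v\le\frac12$ and put
$w=\sqrt{\sigma\tau}$. Then
\begin{align*}
\omega&=\sigma\tau-\tfrac14(\sigma+\tau-v)_+^2-\tfrac14(\sigma+\tau+v-1)_+^2\\
&\le w^2-\tfrac14(2w-v)_+^2-\tfrac14(2w+v-1)_+^2.
\end{align*}
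Note that $\kappa>\frac14$. If $w\le\frac14$, then
$\omega\le w^2\le G/4$. If $w>\frac14$ and $2w+v\le1$, then
$G\le\frac13$, and the inequality of the means gives
$\omega\le wv-\frac14v^2\le\frac34G^2\le G/4$. In the remaining case
we use that $w-w^2$ is a concave function of $\log w$ for
$w\ge\frac14$:
$$\omega\le(w-w^2)+\tfrac12(v-v^2)-\tfrac14
\le\tfrac32(G-G^2)-\tfrac14\le\kappa G.$$
This completes the proof.
\end{proof}

For \eqref{i2} we need one more estimate, for use when $a$ is much
smaller than $b$.
\begin{lemma}\label{strip}
$A(pqr)\le2a+O(L)$.
\end{lemma}
\begin{proof}
We use a standard count. If a plane lattice of determinant $D$ has no
nonzero vector shorter than $1/K$, where $K\ge1$, then any translate
of it has $\text{area}/D+O(K)$ points in a convex set of bounded
diameter. Indeed, $O(K)$ lattice lines parallel to a shortest vector
meet the set, each in $O(K)$ points, and the chord length is unimodal.

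The $x_m$ run through all residues modulo $p$. By Lemma \ref{table},
the terms of $S$ with $Y_m\ge0$ therefore have a sum in $[-a,a]$. Let
$S'$ be the sum of the other terms. They correspond to the points of a
translate of the lattice $\{(y,m):y\equiv m\theta\}$ in
$[-a,0)\times[0,p)$. Scale this rectangle to a unit square. The
determinant becomes $1/a$, and a shortest vector $(\eta,d)$ has
maximum norm $1/K\le1$, so $d\ne0$. Counting points gives
$$|S'|\le a+O(K).$$
These points lie on $O(1+a/K)$ lines parallel to $(\eta,d)$. On such a
line, $y=y(m)$ is an affine function of $m$, and $m$ runs through one
class modulo $d$ in an interval. The pairs $(x,m)$ belong to a
translate of the lattice $\{x\equiv m\rho\ (\mathrm{mod}\ p),\ d\mid m\}$.
In the coordinates $(x/b,m/p)$ this lattice has no nonzero vector
shorter than $1/L$. Over a period in $x$, the function $W(x,y(m))$ has
integral zero and is a signed sum of the indicators of $O(1)$ convex
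sets of bounded diameter. So each line contributes $O(L)$, and
$$|S'|\le C_0(L+aL/K)$$
with an absolute constant $C_0$. Use the first bound if $K\le C_0L$,
and the second otherwise.
\end{proof}

\begin{corollary}\label{class}
Put $\Psi=\min\{2a,\ b,\ \max(a,p-2a)\}$. For all nonzero classes
$\beta,\gamma$ modulo $p$,
$$\max\{\Psi,\ L/3\}\le M(p;\beta,\gamma)\le\Psi+O(L).$$
In particular $M(p;\beta,\gamma)\asymp a+L$, and the average of
$M(p;\beta,\gamma)$ over all $\beta,\gamma$ is
$\frac{13}{54}p+O(\sqrt p)$.
\end{corollary}
\begin{proof}
Note that $\Psi=\max\{a,\min(2a,p-2a,b)\}$. We first check with
\eqref{osc} that $\Theta\le\Psi$. If $|i|\le e_1e_2$, then
$\Theta\le a$. Otherwise $e_1=1$, $|i|=e_2+1$ and $|j|\le e_2$, so
$\Theta\le\min\{2a,b\}$. In addition $\Theta\le p-2a$ if $e_2=1$, and
$\Theta\le p/4\le\max\{a,p-2a\}$ if $e_2\ge2$.

If $b\ge2a$, then $\Psi=2a$, and the upper bound is Lemma
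\ref{strip}. If $b<2a$ and $A(pqr)>a$, then Theorem \ref{main} gives
$\mu\ll1$ and $A(pqr)\le\Psi+O(L)$.

For the first lower bound take $(i,j)=(1,-1)$ or $(2,1)$,
$\theta=j\rho/(i-j)$ and $T=p/2$. All points $(x_m,y_m)$ then lie on
one closed line $iy+jz\equiv ps$. The mean of $S$ over the starting
points on this line is $p\overline W(s)$. By \eqref{mean}, for a
suitable $s$ its absolute value is
$$p\big(B_0(0)-B_0(\tfrac12)\big)=p\min\{\|ia/p\|,\|jb/p\|\}.$$
This is $a$ for the first pair and $\min\{2a,p-2a,b\}$ for the second.
Hence, for one of the pairs, $|S|\ge\Psi$ on a set of starting points
of positive measure. Choose one for which no $y_m$ or $z_m$ is an
integer. Subtracting the fractional part of $x_0$ from $x_0$ and $T$
preserves $Y_m$, $Z_m$ and $\lfloor X_m\rfloor$, and hence $S$. So
Lemma \ref{model}(B) gives $M(p;\beta,\gamma)\ge\Psi\ge a$.

For the second lower bound we may now assume $L>3a$. Take
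$0<k\le p/L$ and $|l|\le b/L$ with $k\rho\equiv l\pmod p$. Put
$N=\lceil L\rceil$, $T=p/2$, $\theta=(p+a/N)/k$ and $y_0=-a+\eta$,
with $\eta>0$ small and irrational. Then
$$y_m+a=\eta+\frac{mp}k+\frac{ma}{Nk},\qquad
0\le\frac{ma}{Nk}<\frac p{3k},\qquad \frac pk>a.$$
So $Y_m<0$ exactly for $m=0,k,\dots,(N-1)k$. Since $(N-1)|l|<b$, we
can choose $x_0\in\mathbb Z$ so that $\langle x_m\rangle\in[a,a+b)$
for these $m$. Then $X_m=\langle x_m\rangle$ and $W\le0$ for all of
them, and $W=-1$ for all but at most $a$ of them. The other terms
contribute at most $a$. Thus $M(p;\beta,\gamma)\ge L-2a\ge L/3$.

By \eqref{rare} the average of $L$ is $O(\sqrt p)$. Let $a/p$ and
$b/p$ be the smaller and the larger of two independent uniform
variables on $[0,\frac12]$. Then $\Psi>tp$ has probability $1-2t$ for
$0\le t\le\frac13$ and $3(1-2t)^2$ for $\frac13\le t\le\frac12$. So
the average of $\Psi$ over the classes is $\frac{13}{54}p+O(1)$.
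\end{proof}

\section{The largest heights}
By Corollary \ref{class}, a height near $\frac23p$ requires $L\gg p$.
We now identify the classes in which it can occur.

\begin{proposition}\label{top}
If $A(pqr)>(5p+3)/8$, then one of the following holds:

(A) $ab\equiv\pm1\pmod p$ and $A(pqr)\le\min\{a+b,\ p-b\}$;

(B) $3ab\equiv\pm1\pmod p$ and $A(pqr)\le\min\{a+\frac{p+2}3,\ p-b\}$.
\end{proposition}
\begin{proof}
Take $S$ with $|S|=A(pqr)$. Lemma \ref{table} gives
$-b\le S\le p-b$, so $S>0$. Let
$$H=\{m:\ Y_m<0,\ Z_m<0,\ a+b\le X_m<p\},\qquad N=|H|.$$
Then $S\le a+N$. For $m\in H$ the $X_m$ are distinct and lie in
$[a+b,p)\cap(T,T+a+b]$, which contains at most $(p-1)/2$ integers. Put
$$V_m=2W(x_m,y_m)-[\langle x_m\rangle<a]+[b\le\langle x_m\rangle<a+b].$$
We have $\sum V_m=2S$, with $V_m=2$ on $H$ and $V_m\le1$ elsewhere. If
$E$ is the number of $m$ with $V_m\le0$, then
\begin{equation}\label{NE}
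N-E\ge2S-p>(p+3)/4\ge N/2+1.
\end{equation}

Let $m_1,m_2\in H$ have the same parity, and put $m=(m_1+m_2)/2$. Let
$(\overline X,\overline Y,\overline Z)$ be the average of their reduced
coordinates. Then $Y_m$ is $\overline Y<0$ or $\overline Y+p/2\ge0$,
and likewise for $Z_m$. If neither is shifted by $p/2$, then $m\in H$
and $X_m=\overline X$. If both are, then $X_m=\overline X-p$ and
$V_m=0$. If just one is, then $a+b-p<X_m<p$, and the middle rows of
Lemma \ref{table} give $V_m\le0$. Colour each $m\in H$ by the parities
of the integers $(Y_m-y_m)/p$ and $(Z_m-z_m)/p$. We have shown that
the midpoint $m$ is in $H$ if $m_1,m_2$ have the same colour, and that
$V_m\le0$ otherwise.

Let $H'$ be the set of even or of odd elements of $H$, with
$|H'|\ge N/2$. If $H'$ had two colours, we could split it into
nonempty sets $H_1,H_2$ with no colour in common. Then
$E\ge|H_1+H_2|\ge N/2-1$, against \eqref{NE}. So $H$ contains the
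midpoint of any two elements of $H'$.

We claim that $H$ is an arithmetic progression with odd difference. If
$|H'|=N/2$, the last conclusion applies to both parities. Then
neighbours in $H$ have opposite parity, and each inner element is the
midpoint of its neighbours. If $|H'|>N/2$, then $H$ consists exactly
of $H'$ and the midpoints of neighbours in $H'$. For consecutive
$m_1<m_2<m_3$ in $H'$, the element $(m_1+m_3)/2$ of $H$ lies strictly
between $(m_1+m_2)/2$ and $(m_2+m_3)/2$, so it is $m_2$. This proves
the claim.

Let $k$ be the difference. The reduced coordinates along $H$ are also
in arithmetic progression, and $X_m$ has a difference
$l\equiv\pm kab\not\equiv0\pmod p$. Now $N-1>(p-1)/4$ by \eqref{NE},
while $(N-1)k\le p-1$ and $(N-1)|l|<(p-1)/2$. Hence $|l|=1$ and
$k\in\{1,3\}$.

\bigskip
\textbf{Case 1.} $k=3$.

Then $N\le(p+2)/3$, and (B) follows.

\bigskip
\textbf{Case 2.} $k=1$.

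Suppose $S>a+b$, so that $N-1\ge b$. Reversing the order of the terms
if necessary, assume $l=1$. The differences of $Y_m$ and $Z_m$ along
$H$ have sum $-1$ and absolute values less than $1$, so both are
negative. Extend the three progressions to all $0\le m<p$, and call
them $X'_m,Y'_m,Z'_m$. They are congruent to $X_m,Y_m,Z_m$ modulo $p$.

Let $0\le x<a$. The $X'_m$ are $p$ consecutive integers, one of them
in $[a+b,p)$, so they include $x+p$ or $x+b$. If $X'_m=x+p$, then
$Y'_m,Z'_m<0$. Each of $Y_m,Z_m$ that is nonnegative then lowers $X_m$
from $X'_m$ by at least $p$, so $W=0$ unless $Y_m,Z_m<0$. If
$X'_m=x+b$, then $Y'_m\ge-a$ and $Z'_m\ge-b$, so $X_m\ge X'_m$. Unless
$Y_m,Z_m<0$ we also have $X_m<p+b$, whence $X_m=x+b$ and $W=-1$.

Thus the two terms of $S$ with residues $x$ and $x+b$ have sum at most
$1$, and at most $0$ unless one of them has $Y_m,Z_m<0$. Every other
positive term lies in $H$. So $S$ is at most the number of $m$ with
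$Y_m,Z_m<0$. These have distinct $X_m\in(T,T+a+b]$, which gives the
contradiction $S\le a+b$.
\end{proof}

The next lemma is a version of the construction in \cite{GM}.
\begin{lemma}\label{constr}
If $1\le a\le b<p/2$ and $ab\equiv\pm1\pmod p$, then
$M(p)\ge\min\{a+b,\ p-b\}$.
\end{lemma}
\begin{proof}
Here $\rho\equiv\pm1$. Take $T=p-b-\frac12$ and the points
$(x,-a(x-T)/(a+b))$ for the integers $p-b\le x<2p-b$. If $x<p+a$, then
$-a<Y<0$, $-b<Z<0$ and $X=x$. If $x\ge p+a$, then $Y,Z>0$ and
$X=x-2p<0$. So $S=\min\{a+b,p-b\}$ by Lemma \ref{table}, and Lemma
\ref{model}(B) applies.
\end{proof}

We quote two results on primes in progressions. The first is a special
case of \cite[Theorem 2.1]{ABL}. With $\Lambda$ the von Mangoldt
function and $Q\le\sqrt x$,
\begin{equation}\label{abl}
\sum_{\substack{v\le Q\\ v\equiv1\,(3)}}\Bigg(
\sum_{\substack{n\le x,\ n\equiv2\,(3)\\ n\equiv9\,(v)}}\Lambda(n)
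-\frac1{\phi(3v)}\sum_{\substack{n\le x\\(n,3v)=1}}\Lambda(n)\Bigg)
\ll\frac x{\log x}.
\end{equation}
The second is the Bombieri--Vinogradov theorem with an exceptional
prime removed \cite[Section 7]{FGKMT}. There is $c_1>0$, and for each
large $x$ a prime $\ell_0$, such that
\begin{equation}\label{bv}
\sum_{d\le x^{1/3},\ \ell_0\nmid d}\ \max_{t\le2x}\ \max_{(e,d)=1}
\Big|\pi(t;d,e)-\frac{\pi(t)}{\phi(d)}\Big|\ll x\exp(-c_1\sqrt{\log x}).
\end{equation}

\begin{theorem}
(A) For every prime $p>19$,
$$M(p)\le\frac23p-\sqrt{\frac{p-9}{18}}.$$
Equality holds if $p=2v^2+9$ with $v>0$ and $v\equiv1\pmod3$.

(B) $\liminf_{p\to\infty}\Delta(p)/\sqrt p=1/\sqrt{18}$.

(C) Let $\varepsilon>0$. For all large $x$ there is a prime
$p\in(x,2x]$ with $M(p)<\frac23p-\sqrt p\,(\log p)^{1/4-\varepsilon}$.
\end{theorem}
The inequality in (A) fails for $p=19$, as $M(19)=12$ \cite{JMRSV}.
\begin{proof}
(A) The integer $D=3\Delta(p)$ is congruent to $2p$ modulo $3$. We
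must show that $D>0$ and $p\le2D^2+9$. If $M(p)\le(5p+3)/8$, then
$p\le8D+9$. With $p\ge23$ and the congruence this forces $D\ge4$, and
so $p\le2D^2+9$.

Otherwise apply Proposition \ref{top} to a triple of height $M(p)$.
Put $s=3a-p$ and $t=3b-p$. Then $s\le t\le D$ and $3\nmid st$. In
alternative (A) we have $s+t\ge-D$, so $|s|\le2D$ and $|t|\le D$. As
$st\equiv\pm9\pmod p$, we get $p-9\le|st|\le2D^2$. In alternative (B)
we have $s\ge-D-2$, so $|s|,|t|\le D+2$. As $st\equiv\pm3\pmod p$, we
get $p-3\le(D+2)^2$. Again $D\ge4$, and $p\le2D^2+9$. We record that in
both alternatives $u=|s|$ and $v=|t|$ satisfy
\begin{equation}\label{uv}
uv=kp+c,\quad k\ge1,\quad c\in\{\pm3,\pm9\},\quad 3\nmid uv,\quad u,v\le2D+2.
\end{equation}

Conversely, let $p=uv+9$ with $u\equiv2$, $v\equiv1\pmod3$ and
$u,v>0$. Lemma \ref{constr} with $a=(p-u)/3$ and $b=(p+v)/3$ gives
\begin{equation}\label{conv}
3\Delta(p)\le\max\{u-v,\ v\}.
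\end{equation}
Taking $u=2v$ gives the case of equality.

(B) Fix a small $\varepsilon>0$ and let $U$ be large. By taking
differences in \eqref{abl}, restrict its sums to
$U<v\le(1+\varepsilon)U$ and $2U^2<n\le2(1+\varepsilon)U^2$. The main
term is $\gg\varepsilon^2U^2$, the error is $o(U^2)$, and higher prime
powers contribute at most $U^{1+o(1)}$. So there is a prime $p=uv+9$
with $u\equiv2$, $v\equiv1\pmod3$, $v=(1+O(\varepsilon))U$ and
$u=(2+O(\varepsilon))U$. By \eqref{conv},
$\Delta(p)\le(1+O(\varepsilon))\sqrt{p/18}$. Together with (A) this
proves (B).

(C) We may assume $\varepsilon<\frac14$. Put
$$K=\lfloor(\log x)^{1/2-\varepsilon}\rfloor,\qquad
R=2\lceil K(\log\log x)^2\rceil,\qquad y=x^{1/(10R)}.$$
Let $F(n)$ be the product of the forms $kn+c$ with $1\le k\le K$ and
$c\in\{\pm3,\pm9\}$. Let $P$ be the product of the primes
$\ell\ne\ell_0$ in $(20K,y]$. For $\ell\mid P$, the polynomial $F$ has
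$\nu(\ell)\le4K$ roots modulo $\ell$, all nonzero. Put
$$V=\prod_{\ell\mid P}\Big(1-\frac{\nu(\ell)}{\ell-1}\Big)
\ge\exp(-O(K\log\log x)).$$
We use Brun's pure sieve, truncating inclusion--exclusion at $R-1$
prime factors for a lower bound and at $R$ for an upper bound. The
moduli are at most $x^{1/10}$, and each involves at most $(4K+1)^R$
classes. The truncation changes the density by at most
$(O(K\log\log x)/R)^R\le e^{-R}=o(V/\log x)$. Since
$R\log K=o(\sqrt{\log x})$, \eqref{bv} shows that there are
$\gg Vx/\log x$ primes $p\in(x,2x]$ with $(F(p),P)=1$.

Suppose such a prime has $\Delta(p)\le\sqrt{Kx}/10$. Then \eqref{uv}
holds with $k\le K$, $\sqrt{x/K}\le u\le\sqrt{Kx}$ and $(u,P)=1$. For
fixed $k,c,u$, the prime lies in one class modulo $u$. We bound the
number of $n\in(x,2x]$ in this class with $(nF(n),P)=1$ and with no
prime factor $\ell\nmid u$ in $(y,x^{1/10}]$. Multiply Brun's upper
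bound weights for the first condition by Selberg's weights of level
$x^{1/5}$ for the second. The remainders total at most
$x^{3/10+o(1)}$, so the number is
$$\ll\frac xu\prod_{\ell\mid P}\Big(1-\frac{\nu(\ell)+1}\ell\Big)
\frac{\log y}{\log x}\ll\frac{Vx\log K}{u\log x}.$$
By the upper bound sieve, the sum of $1/u$ over the admissible $u$ is
$\ll(\log K)^2/\log y$. Summing also over $k$ and $c$, we find that the
number of these primes is
$$\ll\frac{Vx}{\log x}\cdot\frac{K(\log K)^3}{\log y}
=o\Big(\frac{Vx}{\log x}\Big).$$
Hence some prime $p\in(x,2x]$ has $\Delta(p)>\sqrt{Kx}/10$, and (C)
follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL} E. Assing, V. Blomer, J. Li, Uniform Titchmarsh divisor
problems, Adv. Math. 393 (2021) 108076; arXiv:2005.13915.

\bibitem{Bachman} G. Bachman, On the coefficients of ternary
cyclotomic polynomials, J. Number Theory 100 (2003) 104--116.

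\bibitem{Bang} A.S. Bang, Om Ligningen $\Phi_n(x)=0$, Nyt Tidsskr.
Math. 6 (1895) 6--12.

\bibitem{Beiter} M. Beiter, Magnitude of the coefficients of the
cyclotomic polynomial $F_{pqr}$, Amer. Math. Monthly 75 (1968)
370--372.

\bibitem{Bz} B. Bzd\c{e}ga, Bounds on ternary cyclotomic coefficients,
Acta Arith. 144 (2010) 5--16.

\bibitem{Bz2} B. Bzd\c{e}ga, Products of cyclotomic polynomials on
unit circle, Int. J. Number Theory 13 (2017) 2515--2530.

\bibitem{Cassels} J.W.S. Cassels, An Introduction to the Geometry of
Numbers, Springer, Berlin, 1959.

\bibitem{CGMZ} C. Cobeli, Y. Gallot, P. Moree, A. Zaharescu, Sister
Beiter and Kloosterman: a tale of cyclotomic coefficients and modular
inverses, Indag. Math. 24 (2013) 915--929.

\bibitem{Duda} D. Duda, The maximal coefficient of ternary cyclotomic
polynomials with one free prime, Int. J. Number Theory 10 (2014)
1067--1080.

\bibitem{FGKMT} K. Ford, B. Green, S. Konyagin, J. Maynard, T. Tao,
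Long gaps between primes, J. Amer. Math. Soc. 31 (2018) 65--105.

\bibitem{FKSY} K. Ford, M.R. Khan, I.E. Shparlinski, C.L. Yankov, On
the maximal difference between an element and its inverse in residue
rings, Proc. Amer. Math. Soc. 133 (2005) 3463--3468.

\bibitem{GM} Y. Gallot, P. Moree, Ternary cyclotomic polynomials
having a large coefficient, J. Reine Angew. Math. 632 (2009) 105--125.

\bibitem{JMRSV} B. Juran, P. Moree, A. Riekert, D. Schmitz,
J. V\"ollmecke, A proof of the corrected Sister Beiter cyclotomic
coefficient conjecture inspired by Zhao and Zhang, arXiv:2304.09250.

\bibitem{Kaplan} N. Kaplan, Flat cyclotomic polynomials of order
three, J. Number Theory 127 (2007) 118--126.

\bibitem{Lam} T.Y. Lam, K.H. Leung, On the cyclotomic polynomial
$\Phi_{pq}(X)$, Amer. Math. Monthly 103 (1996) 562--564.

\bibitem{ZZ} J. Zhao, X. Zhang, A proof of the Corrected Beiter
conjecture, arXiv:0910.2770.

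\end{thebibliography}
\end{document}
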